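\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmspecial}{Theorem}
\renewcommand{\thethmspecial}{\Alph{thmspecial}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\baselineskip14pt

\title[Chaotic heat semigroups and growth of groups]{Chaotic dynamics of the heat semigroup and the growth of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular covering of a closed manifold of dimension at least three, with deck group $\Gamma$, and let $2<p<\infty$. We ask which groups allow the shifted heat semigroup to be subspace-chaotic on $L^p(X)$. If $\Gamma$ is nonamenable or elementary amenable, in particular if it is linear or solvable, this happens for some periodic metric exactly when $\Gamma$ has exponential growth. For arbitrary $\Gamma$, there is a metric for which the chaos survives all small bounded perturbations of the generator exactly when $\Gamma$ is nonamenable. In neither statement can the metric be arbitrary: from a Margulis spacetime we construct a nonamenable universal covering on which every $L^p$-eigenvalue of the Laplacian is real.
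\end{abstract}
\maketitle

\section{Introduction and statements of the results}

The starting point of this article is a theorem of Sarkar \cite{Sar}. Let $\Delta\ge0$ be the Laplacian of a Damek--Ricci space and let $2<p<\infty$. Then $T_t=e^{-t(\Delta-c)}$ is chaotic on $L^p$ precisely when $c$ exceeds an explicit threshold. The phenomenon was found by Ji and Weber \cite{JW} on symmetric spaces of noncompact type; see \cite{PS} for full chaos in arbitrary rank and \cite{BS,Bra} for harmonic manifolds. It does not occur on $\R^n$. All these works rest on spherical functions, and so they leave open which feature of the space is responsible. Three questions arise. (1) Is exponential volume growth enough to support chaos? (2) What is the role of the spectral gap, that is, of nonamenability? (3) Is chaos a property of the large scale geometry alone?

We study these questions for coverings of closed manifolds, where no harmonic analysis is available. Throughout, $X\to M$ is a connected regular covering of a closed manifold with infinite deck group $\Gamma$. Metrics are smooth, a metric on $M$ is identified with its lift, and $T_t=e^{-t(\Delta-c)}$ with $c\in\R$. A metric on $X$ is \emph{periodic} if it is invariant under a subgroup of finite index of $\Gamma$. We use the following notions.
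\begin{enumerate}
\item[(i)] A strongly continuous semigroup is \emph{chaotic} if it has a dense orbit and a dense set of periodic points.
\item[(ii)] It is \emph{subspace-chaotic} if its restriction to some nonzero closed invariant subspace is chaotic.
\item[(iii)] It is \emph{stably subspace-chaotic} if it remains subspace-chaotic whenever a bounded operator of sufficiently small norm is added to its generator.
\end{enumerate}

The first theorem concerns question (1).

\begin{thmspecial}\label{thA}
Let $\dim M\ge3$ and $2<p<\infty$. Suppose that $\Gamma$ is nonamenable or elementary amenable. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has exponential growth;
\item[(ii)] $T_t$ is subspace-chaotic on $L^p(X)$ for some periodic metric and some $c$;
\item[(iii)] there are a subgroup $\Gamma_0$ of finite index, a nondegenerate interval $I$, and a $C^0$-open set of metrics on $\Gamma_0\backslash X$ meeting every conformal class, for which $T_t$ is subspace-chaotic on $L^p(X)$ for all $c\in I$.
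\end{enumerate}
\end{thmspecial}

The hypothesis holds for all solvable groups and, by the Tits alternative \cite{Tits}, for all linear groups. For amenable $\Gamma$ the $L^2$-spectrum of $\Delta$ contains $0$ (see \cite{Bro}), so chaos needs no spectral gap. The next theorem answers question (2), with no hypothesis on the group.

\begin{thmspecial}\label{thB}
Let $\dim M\ge3$ and $2<p<\infty$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is amenable, then $T_t$ is not stably subspace-chaotic on $L^p(X)$, for any metric on $M$ and any $c$.
\item[(ii)] If $\Gamma$ is nonamenable, there are $\kappa>0$ and a $C^0$-open set of metrics on $M$, meeting every conformal class, for which $T_t$ is stably subspace-chaotic on $L^p(X)$ whenever $|c-\kappa|<4$. Moreover the spectral projection $\Pi$ of $\Delta$ for $[\kappa-3,\kappa+3]$ is nonzero and bounded on $L^p(X)$, and for these $c$ the semigroup is chaotic on $\Pi L^p(X)$.
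\end{enumerate}
\end{thmspecial}

The last theorem shows that neither result can be extended to all metrics.

\begin{thmspecial}\label{thC}
There is a closed Riemannian $7$-manifold with nonamenable fundamental group $\Z^4\rtimes F_2$, on whose universal covering $X$ every $L^p$-eigenvalue of $\Delta$ is real, for all $1<p<\infty$. In particular $T_t$ is not subspace-chaotic on $L^p(X)$ for any such $p$ and any $c$.
\end{thmspecial}

By Theorem \ref{thB}, a conformal change of this metric produces stable chaos. So the answer to question (3) is no. Note that our theorems concern chaos on subspaces; we make no claim about chaos on all of $L^p(X)$. We also do not know whether Theorem \ref{thA} holds for the amenable groups of exponential growth which are not elementary amenable.

We now indicate the earlier work closest to these results. The implication (ii)$\Rightarrow$(i) of Theorem \ref{thA} is due to Sturm \cite{Stu}, and our contribution is the converse. Christ and M\"uller \cite{CM} found non-real $L^p$-spectrum on an amenable unimodular Lie group by using its representations; see also \cite{HLM}. That free subsemigroups produce non-real $\ell^1$-spectrum goes back to Jenkins \cite{Jen}. Chaos, however, requires eigenfunctions in $L^p$. For amenable groups we obtain them from a perturbation series around a quantum walk, which is controlled by a ping-pong argument that tolerates errors.

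Theorem \ref{thB} depends on whether $\Delta-\lambda$ can be bounded below on $L^{p'}$ without being invertible. Willis \cite{Wil} constructed such convolution operators on groups containing $F_2$, Tessera \cite{Tes} excluded them for polynomial growth, and Choi \cite{Choi} suggested amenability as the dividing line and treated the case of complemented range. An algebraic analogue is due to Bartholdi \cite{Bar}. Our construction adapts Tanner codes \cite{Tan}, whose use over the reals we learned from \cite{GLR}. The passage from graphs to metrics follows the idea of Colin de Verdi\`ere \cite{CdV}.

Section 2 contains the criteria for chaos. Section 3 prepares the tools concerning coverings and groups. Theorems \ref{thA} and \ref{thB} are proved in Section 4, and Theorem \ref{thC} in Section 5.

\section{Notation and Preliminaries}

\subsection{Generalities}
We write $n=\dim M$ and $p'=p/(p-1)$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. The letter $C$ stands for positive constants which may vary. The group $\Gamma$ is finitely generated; $|\gamma|$ is a word length and $F\subset X$ is a relatively compact Borel fundamental domain. An operator $K$ has \emph{propagation at most $r$} if $1_{\gamma'F}K1_{\gamma F}=0$ whenever $|\gamma^{-1}\gamma'|>r$.

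For $1<r<\infty$ the heat semigroup is analytic on $L^r(X)$, and $C_c^\infty(X)$ is a core for $\Delta$. The domain of $\Delta$ is $\{u\in L^r\mid\Delta u\in L^r\}$, and its adjoint is $\Delta$ on $L^{r'}$ (see \cite{Str}). Since $M$ is compact, local elliptic estimates are uniform on $X$, and $e^{-\Delta}$ maps $L^r$ to $L^s$ for $r\le s$. We always put
\[R=(1+\Delta)^{-1},\qquad z=(1+\lambda)^{-1},\qquad\text{so that}\qquad R-z=z(\lambda-\Delta)R.\]
The operator $R$ is a contraction on every $L^r$, $1\le r\le\infty$. We recall from \cite[Ch.~IV]{Kato} that the property of being \emph{onto and not injective} is preserved by small bounded perturbations of a closed operator.

\subsection{Chaos and eigenvectors}
Parts (i) and (ii) of the next lemma are known; see \cite{DSW,BM}.

\begin{lemma}\label{crit}
Let $-H$ generate a strongly continuous semigroup on a separable complex Banach space $\cB$, and put $S_t=e^{-t(H-c)}$. Let $D\subset\C$ be a connected open set meeting the line $\Re\lambda=c$.
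\begin{enumerate}
\item[(i)] If $S_t$ is chaotic on $\cV\ne\{0\}$, then $\cV$ contains an eigenvector of $H$ whose eigenvalue is non-real and has real part $c$.
\item[(ii)] If $v:D\to\cB$ is holomorphic, $v\not\equiv0$ and $Hv(\lambda)=\lambda v(\lambda)$, then $S_t$ is chaotic on the closed span of $v(D)$.
\item[(iii)] Suppose that $H-\lambda$ is onto for all $\lambda\in D$ and that the closed span $\cV$ of the kernels of these operators is nonzero. Then every one of the kernels is nonzero, and $S_t$ is chaotic on $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A periodic point lies in the closed span of the Fourier coefficients of its orbit. The nonzero coefficients are eigenvectors with eigenvalues in $c+i\R$. If only the eigenvalue $c$ occurred, $S_t$ would be the identity on $\cV$.

For (ii) and (iii) it suffices to show the following: if $\Lambda\subset D$ has an accumulation point in $D$, then a functional $f$ which annihilates the eigenvectors in question for $\lambda\in\Lambda$ does so for all $\lambda\in D$. Indeed, applying this to the parts of $D$ in $\{\Re\lambda>c\}$, $\{\Re\lambda<c\}$ and $c+i\Q$ verifies the criterion of \cite{DSW}. In (ii) the assertion is the identity theorem.

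In (iii), let $\lambda_0\in D$ be an accumulation point of $\{\lambda\mid f\perp\ker(H-\lambda)\}$. There is $r>0$ such that, for $|\lambda_1-\lambda_0|<r$, the equation $(H-\lambda_1)x=y$ always has a solution with $\|x\|\le\|y\|/2r$. Given $x_0\in\ker(H-\lambda_1)$, solve $(H-\lambda_1)x_{k+1}=x_k$ in this way. Then $\sum(\lambda-\lambda_1)^kx_k$ is a holomorphic family of eigenvectors on a disc containing $\lambda_0$, and hence $f(x_0)=0$. So the set of accumulation points is open as well as closed in $D$, and the assertion follows. Finally, if one kernel were zero, then $H-\lambda$ would be invertible on an open set $\Lambda$, which forces $\cV=\{0\}$.
\end{proof}

\subsection{Stable chaos}

\begin{proposition}\label{stable}
Let $2<p<\infty$. Then $T_t$ is stably subspace-chaotic on $L^p(X)$ if and only if $\Delta-\lambda$ is onto and not injective on $L^p(X)$ for some $\lambda$ with $\Re\lambda=c$.
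\end{proposition}

\begin{proof}
If such a $\lambda$ exists, Lemma \ref{crit}(iii) applies to $\Delta+K$ on a small disc around it, for every $K$ of small norm.

Suppose that there is no such $\lambda$. Let $\sigma$ be the spectrum of $\Delta$ on $L^p$, or equally on $L^{p'}$. The set $\Sigma=\sigma\cap(c+i\R)$ is compact, and for $\lambda\in\Sigma$ the operator $\Delta-\lambda$ is not bounded below on $L^{p'}$. Let $\mathcal K$ be the space of compact operators on $L^{p'}$. For $\phi\in L^{p'}$ and $\delta>0$ put
\[\mathcal K(\phi,\delta)=\{K\in\mathcal K\mid\operatorname{dist}(\phi,\operatorname{Ran}(\Delta+K-\lambda))<\delta\text{ for all }\lambda\in\Sigma\}.\]
This set is open because $\Sigma$ is compact. We claim that it is dense; here we may assume $\Sigma\neq\emptyset$.

Given $K\in\mathcal K$ and $N$, choose $\lambda_1,\dots,\lambda_N\in\Sigma$ so that every point of $\Sigma$ is within $C/N$ of one of them. Translates of a function tend weakly to zero at infinity. We can therefore find unit vectors $w_j\in C_c^\infty(X)$ with disjoint supports and $\|(\Delta+K-\lambda_j)w_j\|_{p'}\le1/N$. There is $\psi\in L^p$ with $\|\psi\|_p=N^{1/p}$ and $\langle w_j,\psi\rangle=1$ for all $j$. Put $K'=K+N^{-1/2}\langle\cdot,\psi\rangle\phi$. Then
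\[\|(\Delta+K'-\lambda)N^{1/2}w_j-\phi\|_{p'}\le CN^{-1/2}\qquad\text{if }|\lambda-\lambda_j|\le C/N,\]
while $\|K'-K\|=N^{1/p-1/2}\|\phi\|_{p'}\to0$. This proves the claim.

For fixed $\lambda\notin\sigma$, the set of $K\in\mathcal K$ with $\Delta+K-\lambda$ invertible is also open and dense, as one sees by replacing $K$ with $tK$, $t$ near $1$. By Baire's theorem there are arbitrarily small $K\in\mathcal K$ such that $H=\Delta+K^*$ has no eigenvalue in $\Sigma$ and has a resolvent point in each component of $\C\setminus\sigma$. By the analytic Fredholm theorem, every eigenvalue of $H$ on $c+i\R$ is then isolated, with a Riesz projection $P$ of finite rank. If $e^{-t(H-c)}$ were chaotic on some $\cV\ne\{0\}$, Lemma \ref{crit}(i) would give such a $P$ with $P\cV\ne\{0\}$. The finite dimensional space $P\cV$ would carry a linear semigroup with a dense orbit, which is impossible.
\end{proof}

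\section{Coverings and their deck groups}

\subsection{From matrices to metrics}
In this subsection $n\ge3$. Let $E=\Gamma\times\{1,\dots,m\}$. A \emph{periodic matrix} is a real symmetric matrix $A$ indexed by $E$, invariant under left translations, with finitely many nonzero entries in each row. Fix $b\ge6$ bounding its absolute row sums, so that $\|A\|\le b$ on every $\ell^r(E)$, and put $\kappa=5b$.

We first remove the signs of $A$. On $V=E\times\{\pm1\}$ define symmetric nonnegative conductances by
\begin{align*}
w((e,\sigma),(e',\sigma'))&=\max\{0,-\sigma\sigma'A(e,e')\}\qquad(e\ne e'),\\
w((e,1),(e,-1))&=\tfrac12\Big(\kappa+A(e,e)-\sum_{e'\ne e}|A(e,e')|\Big),
\end{align*}
and $w(x,x)=0$. Let $Lf(x)=\sum_yw(x,y)(f(x)-f(y))$. Splitting functions on $V$ into even and odd parts, one finds
\begin{equation}\label{split}
L=L_+\oplus(\kappa+A),\qquad\|L_+\|\le2b\ \text{ on every }\ell^r.
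\end{equation}

Fix a metric $g_0$ on $M$, with volume $v_0$. Choose $2m$ small disjoint closed balls of equal volume in $M$, and label their lifts equivariantly as $B_x$, $x\in V$. We may assume that $B_x\subset\gamma F$ when $x$ lies over $\gamma$. If $\mu$ is an invariant measure with $\mu(B_x)=1$, put
\[Jf=\sum_xf(x)1_{B_x},\qquad J^*u(x)=\int_{B_x}u\,d\mu,\qquad R_0=J(1+L)^{-1}J^*.\]
For every $r$ the map $J:\ell^r(V)\to L^r(\mu)$ is an isometry, $J^*$ is a contraction and $J^*J=1$.

\begin{proposition}\label{real}
There is a constant $C_0$ with the following property. For every $\delta>0$ there are a metric $g$ on $M$ conformal to $g_0$, and a constant multiple $\mu$ of its volume with $\mu(B_x)=1$, such that for all metrics on $M$ in a $C^0$-neighbourhood of $g$:
\begin{enumerate}
\item[(a)] $R-R_0$ has norm at most $\delta$ on $L^2(\mu)$, and at most $3$ on $L^1(\mu)$ and $L^\infty(\mu)$;
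\item[(b)] for every $r\ge0$, the operator $R$ is within $C_0e^{-r/C_0}$, in the operator norm of $L^2(\mu)$, of an operator of propagation at most $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\delta<1/2$, and it suffices to obtain the bound $C\sqrt\delta$ in (a). In this proof functions are real, gradients refer to $g_0$, all choices are equivariant, and the constants $C$ are independent of $\delta$. Put $B=\bigcup B_x$ and $q(f)=\langle Lf,f\rangle$.

\emph{Step 1: the tubes.} For each ordered pair $\omega=(x,y)$ with $w(x,y)>0$, join the interiors of $B_x$ and $B_y$ by an arc which meets no other ball. Since $n\ge3$, we can make these arcs pairwise disjoint. Choose bounded connected neighbourhoods $\Omega_\omega$ of the arcs with smooth boundary. Choose also $\vartheta_\omega\in C_c^\infty(X)$, equal to $1$ on $\Omega_\omega$, whose supports are disjoint and meet no ball except $B_x$ and $B_y$. By the Poincar\'e inequality there is $t_\omega>0$ such that
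\[\inf\Big\{t_\omega\int_{\Omega_\omega}|\nabla h|^2dv_0\ \Big|\ h\in H^1_{\rm loc}(X),\ h=1\text{ on }B_x,\ h=0\text{ on }B_y\Big\}=\tfrac12w(x,y).\]
For $0<\eta<1$ put $\beta=\eta+\sum t_\omega1_{\Omega_\omega}$. Then
\begin{equation}\label{low}
q(f)\le\int_X\beta|\nabla v|^2dv_0\qquad\text{if }v\in H^1(X)\text{ and }v=f(x)\text{ on each }B_x.
\end{equation}
Let $h_{\omega,x}$ nearly attain the infimum, and put $h_{\omega,y}=1-h_{\omega,x}$. Take $\psi_x\in C_c^\infty(X)$ with disjoint supports and equal to $1$ on $B_x$. Define
\[h_x=\psi_x\Big(1-\sum_\omega\vartheta_\omega\Big)+\sum_{\omega\ni x}\vartheta_\omega h_{\omega,x},\qquad \mathcal If=\sum_xf(x)h_x.\]
Then $\mathcal If=f(x)$ on $B_x$, and $\nabla \mathcal If=(f(x)-f(y))\nabla h_{\omega,x}$ on $\Omega_\omega$. Choosing first the $h_{\omega,x}$ and then $\eta$, we obtain
\begin{equation}\label{up}
\int_X\beta|\nabla \mathcal If|^2dv_0\le q(f)+\tfrac\delta2\|f\|_2^2.
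\end{equation}

\emph{Step 2: the conformal factor.} Define $\alpha$ by $\alpha^{n/(n-2)}v_0(B_x)=1$. Let $\varepsilon>0$ be so small that $\varepsilon\beta\le\alpha$. Choose a smooth invariant function $a$ with $\varepsilon\beta\le a\le\alpha$, equal to $\alpha$ on $B$, and equal to $\varepsilon\beta$ outside $B\cup\Theta$. Here $\Theta$ is an invariant set whose image in $M$ has volume $\tau$, and $\tau$ can be taken as small as we like once $\varepsilon$ is fixed. Put
\[g=\varepsilon a^{2/(n-2)}g_0,\qquad\mu=a^{n/(n-2)}v_0.\]
On $L^2(\mu)$ the Laplacian of $g$ has the form $Q(u)=\varepsilon^{-1}\int a|\nabla u|^2dv_0$. Write $\fa(u)=Q(u)+\|u\|^2$, the norm being that of $L^2(\mu)$. We have
\begin{equation}\label{basic}
\int_X\beta|\nabla u|^2dv_0\le Q(u),\qquad\int_B|\nabla u|^2dv_0\le C\varepsilon Q(u).
\end{equation}
Apply the Poincar\'e inequality on each $\Omega_\omega$, and on the translates of a smooth bounded domain containing $F$. Each of these sets meets $B$ in positive measure, so $\int\beta u^2dv_0\le C\fa(u)$. The H\"older and Sobolev inequalities then give $\int_\Theta u^2dv_0\le C\eta^{-1}\tau^{2/n}\fa(u)$. Hence, for small $\tau$,
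\begin{equation}\label{mult}
\varepsilon^{-1}\int_{X\setminus B}a\,u^2dv_0\le C\fa(u).
\end{equation}
We claim that if $\varepsilon$, and then $\tau$, are small enough, then
\begin{equation}\label{three}
\|u-JJ^*u\|^2\le\delta\fa(u),\quad q(J^*u)\le(1+\delta)Q(u),\quad Q(\mathcal If)\le q(f)+\delta\|f\|_2^2.
\end{equation}
The first inequality follows from \eqref{mult}, \eqref{basic} and the Poincar\'e inequality on the balls. For the second, extend each function $u|_{B_x}-J^*u(x)$ to a small neighbourhood of $B_x$ by a fixed extension operator. The sum $v'$ of these extensions satisfies $\int|\nabla v'|^2dv_0\le C\varepsilon Q(u)$, and we apply \eqref{low} to $u-v'$. The third follows from \eqref{up}, because $\nabla \mathcal If$ vanishes on $B$ and $\int_\Theta|\nabla h_x|^2dv_0\to0$ as $\tau\to0$.

\emph{Step 3: proof of {\rm(a)}.} Since $\fa(R\phi)\le\|\phi\|^2$, we have $\|(1-JJ^*)R\|\le\sqrt\delta$. Thus $R$ is within $2\sqrt\delta$ of $JJ^*RJJ^*$. Now
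\[\langle J^*RJf,f\rangle=\max_u\{2\langle f,J^*u\rangle-\fa(u)\}.\]
Put $f_1=(1+L)^{-1}f$. By the second inequality of \eqref{three}, the maximum is at most $(1+\delta)\langle f,f_1\rangle$. By the other two, $(1-\delta)\fa(\mathcal If_1)\le(1+\delta)\langle f,f_1\rangle$, so the maximum is at least $(1-4\delta)\langle f,f_1\rangle$. Therefore $\|R-R_0\|\le6\sqrt\delta$.

A $C^0$-small change of $g$ changes the form $\fa$ and the measure by factors close to $1$. Subtracting the weak equations for the two resolvents shows that $R$ changes little in the operator norm of $L^2(\mu)$. Its norm on $L^1(\mu)$ and on $L^\infty(\mu)$ stays below $2$, while $R_0$ is a contraction on these spaces. This proves (a).

\emph{Step 4: proof of {\rm(b)}.} We use the Schwarz iteration, as in \cite{Lions}. Take an equivariant smooth partition of unity $(\chi_\gamma)_{\gamma\in\Gamma}$ whose members are constant on every $B_x$, with $\operatorname{supp}\chi_\gamma\subset\gamma\Omega$ for a bounded open set $\Omega$. By \eqref{mult},
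\[\sum_\gamma\fa(\chi_\gamma u)\le C\fa(u).\]
This also holds for the form $\fa$ of a nearby metric. Let $P_\gamma$ be the $\fa$-orthogonal projection onto $H_0^1(\gamma\Omega)$, and $P=\sum P_\gamma$. Then $P\le N$, where $N$ bounds the overlap of the sets $\gamma\Omega$. Also
\[\fa(u)=\sum_\gamma\fa(P_\gamma u,\chi_\gamma u)\le\fa(Pu,u)^{1/2}(C\fa(u))^{1/2},\]
so that $P\ge1/C$. Consequently $(1-(1-P/N)^k)R$ converges to $R$ at a geometric rate independent of $\delta$. Finally, $P_\gamma u$ and $P_\gamma Ru$ depend only on $u|_{\gamma\Omega}$. So the $k$-th of these operators has propagation at most $Ck$.
\end{proof}

\subsection{Nonamenable groups}
We use Kashin's theorem \cite{Kas}: for even $m$, the space $\R^m$ is an orthogonal sum of two subspaces on each of which $\|x\|_2\le Cm^{-1/2}\|x\|_1$, with an absolute constant $C$.

\begin{proposition}\label{tanner}
Let $\Gamma$ be nonamenable and $1<q<2$. There is a periodic matrix $A$ with $\|Af\|_2\le2\|f\|_2$ on $\ell^2(E)$ and $\|Af\|_q\ge6\|f\|_q$ on $\ell^q(E)$.
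\end{proposition}

\begin{proof}
Let $\rho>0$ be small. By Kesten's theorem \cite{Kes}, there is a list $s_1,\dots,s_m\in\Gamma$, with $m$ even, such that the average of the right translations by the $s_j$ has norm at most $\rho$ on $\ell^2(\Gamma)$. (Take all words of one large length in the generators and their inverses.) Regard $E$ as the edge set of a bipartite graph on $\Gamma\times\{0,1\}$, in which $(\gamma,j)$ joins $(\gamma,0)$ to $(\gamma s_j,1)$. The edges at each vertex are then labelled by $1,\dots,m$.

Any $k$ vertices span at most $\rho mk/2$ edges. So every finite subgraph has a vertex of degree at most $\rho m$. Deleting such vertices one after another, we can assign each edge of a finite subgraph to one of its endpoints, so that no vertex receives more than $\rho m$ edges.

Let $S$ be the symmetric orthogonal matrix equal to $1$ and $-1$ on the two Kashin subspaces. Applying Kashin's inequality to $x\pm Sx$ gives, for $x\in\C^m$,
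\[\|x\|_2=\|Sx\|_2\le Cm^{1/2-1/q}(\|x\|_q+\|Sx\|_q).\]
By H\"older's inequality, for every set $\Lambda$ of at most $\rho m$ coordinates,
\begin{equation}\label{spread}
\|1_\Lambda x\|_q^q+\|1_\Lambda Sx\|_q^q\le\varepsilon^q(\|x\|_q^q+\|Sx\|_q^q),\qquad\varepsilon=C\rho^{1/q-1/2}.
\end{equation}
We take $\rho$ so small that $\varepsilon\le1/20$. For $i=0,1$, let $S_i$ act on functions on $E$ by applying $S$ at every vertex of $\Gamma\times\{i\}$. Then $A=S_0+S_1$ is a periodic matrix of norm at most $2$ on $\ell^2$.

Let $f$ have finite support, and assign the edges in the supports of $f$, $S_0f$ and $S_1f$ as above. Let $E_i$ be the set of those assigned to $\Gamma\times\{i\}$, and put
\[\Sigma=(2\|f\|_q^q+\|S_0f\|_q^q+\|S_1f\|_q^q)^{1/q}.\]
Summing \eqref{spread} over all vertices gives $\|f\|_q\le\varepsilon\Sigma$ and $\|1_{E_i}S_if\|_q\le\varepsilon\Sigma$. On $E_{1-i}$ we write $S_if=Af-S_{1-i}f$, and obtain $\|S_if\|_q\le\|Af\|_q+2\varepsilon\Sigma$. Hence $\Sigma\le2\|Af\|_q+6\varepsilon\Sigma$. It follows that $\Sigma\le3\|Af\|_q$ and $\|f\|_q\le3\varepsilon\|Af\|_q$.
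\end{proof}

\subsection{Amenable groups}

\begin{proposition}\label{amen}
Let $\Gamma$ be amenable and $2<p<\infty$. If $\Delta-\lambda$ is onto on $L^p(X)$, then it is injective.
\end{proposition}

\begin{proof}
Suppose that it is onto and not injective. As this is an open condition, we may assume $\lambda\notin\R$. With $q=p'$, we have $\|u\|_q\le C\|(\Delta-\lambda)u\|_q$ on $C_c^\infty(X)$.

For $0<\theta<1$ let $(\eta_\gamma)$ be independent random variables, equal to $1$ and to $-1$ with probability $\theta/2$ each, and zero otherwise. Define
\[N_\theta(u)^q=\theta^{-1}\,\mathbb E\int_F\Big|\sum_\gamma\eta_\gamma u(\gamma^{-1}x)\Big|^qdx.\]
Since $q<2$, this is a continuous seminorm on $L^2(X)$. If $(\Phi_k)$ is a right F{\o}lner sequence and $u\in C_c^\infty(X)$, then
\[\frac1{|\Phi_k|}\,\mathbb E\Big\|\sum_{\gamma\in\Phi_k}\eta_\gamma u(\gamma^{-1}\cdot)\Big\|_q^q\longrightarrow\theta N_\theta(u)^q.\]
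Indeed, $(1+o(1))|\Phi_k|$ translates of $F$ each contribute exactly $\theta N_\theta(u)^q$, and only $o(|\Phi_k|)$ others contribute at all. It follows that $N_\theta(u)\le CN_\theta((\Delta-\lambda)u)$, with $C$ independent of $\theta$. By continuity this holds on the $L^2$-domain of $\Delta$.

Let $f\in C_c^\infty(X)$ and $u=(\Delta-\lambda)^{-1}f\in L^2(X)$. Only finitely many $\eta_\gamma$ enter $N_\theta(f)$, so $N_\theta(f)\to\|f\|_q$ as $\theta\to0$. For a finite set $\Phi\subset\Gamma$, condition on the $\eta_\gamma$ with $\gamma\in\Phi$, use Jensen's inequality, and keep the outcomes in which exactly one of them is nonzero. This gives
\[N_\theta(u)^q\ge(1-\theta)^{|\Phi|}\sum_{\gamma\in\Phi}\int_F|u(\gamma^{-1}x)|^qdx.\]
Letting $\theta\to0$ and then enlarging $\Phi$, we find that $u\in L^q$. So $\Delta-\lambda$ has dense range on $L^q$ and is injective on $L^p$, a contradiction.
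\end{proof}

\subsection{Elementary amenable groups}
By Chou's theorem \cite{Chou}, an elementary amenable group of exponential growth contains a free subsemigroup of rank two. We need one whose position in the whole group is under control. Call $s_1,s_2\in\Gamma$ a \emph{contracting pair} if $\Gamma$ acts on a set $Z$ carrying a function $h:Z\to\{0,1,2,\dots\}$, with $Z_0=h^{-1}(0)\ne\emptyset$, such that
\begin{enumerate}
\item[(P1)] $\sup_{\xi\in Z}(h(\gamma\xi)-h(\xi))<\infty$ for every $\gamma\in\Gamma$;
\item[(P2)] $h(s_j\xi)\le\max\{h(\xi)-1,0\}$ for $j=1,2$ and all $\xi\in Z$;
\item[(P3)] $s_1Z_0\cap s_2Z_0=\emptyset$.
\end{enumerate}

\begin{lemma}\label{pair}
A finitely generated elementary amenable group of exponential growth has a subgroup of finite index with a contracting pair.
\end{lemma}

\begin{proof}
By \cite[\S3]{KLM}, the class of elementary amenable groups is the union of an ordinal hierarchy of subgroup-closed classes $\mathcal X_\alpha$. Here $\mathcal X_0$ is trivial, unions are taken at limit ordinals, and a group in $\mathcal X_{\alpha+1}$ has a normal subgroup, locally in $\mathcal X_\alpha$, with finitely generated virtually abelian quotient. In a finitely generated group this normal subgroup can be taken characteristic: replace it by the commutator subgroup of a suitable characteristic subgroup of finite index. We descend in this way from $\Gamma$ for as long as the subgroups are finitely generated. The ordinals decrease, so we arrive at a normal subgroup $N$, either trivial or not finitely generated, with $\Gamma/N$ virtually polycyclic.

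\emph{Case 1: $\Gamma/N$ is not virtually nilpotent.} By a theorem of Groves \cite{Gro} (see \cite{Bre}), a finitely generated virtually solvable group which is not virtually nilpotent has a subgroup of finite index with a homomorphism to the affine group of a field, whose image is not virtually nilpotent. This image has no common fixed point, and the multiplier of some element $a$ is not a root of unity. We may take the field $Z$ to be finitely generated. By \cite[Lemma 4.1]{Tits} it has an absolute value for which $a$ is a strict contraction.

Let $a'$ be a conjugate of $a$ with a different fixed point, and let both fixed points have absolute value at most $d/4$. Take $s_1=a^k$ and $s_2=a'^k$, with $k$ so large that their ratio is at most $1/4$ and they map $\{|\xi|\le d\}$ to disjoint sets. Then $|s_j\xi|\le\frac9{16}\max\{d,|\xi|\}$. So (P1)--(P3) hold if $h(\xi)$ is the least $l\ge0$ with $|\xi|\le(16/9)^ld$.

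\emph{Case 2: $\Gamma/N$ is virtually nilpotent.} Then $N$ is not finitely generated. Passing to a subgroup of finite index, we may assume that $\Gamma/N$ has a central series with infinite cyclic factors. Two consecutive terms give normal subgroups $N'\subset K$ of $\Gamma$ such that $K$ is finitely generated, $N'$ is not, and $K/N'\cong\Z$ is central in $\Gamma/N'$. Write $K=\langle t,\Lambda\rangle$ with $\Lambda\subset N'$ finite, and put
\[N_l=\langle t^i\Lambda t^{-i}\mid i\ge l\rangle,\qquad\text{so that}\qquad N'=\bigcup_lN_l.\]
If $\Lambda$ were contained both in $N_1$ and in $\langle t^i\Lambda t^{-i}\mid i\le-1\rangle$, then finitely many consecutive conjugates of $\Lambda$ would generate $N'$; this is Milnor's argument \cite{Mil}. Replacing $t$ by $t^{-1}$ if necessary, we can therefore choose $y\in N_0\setminus N_1$.

By centrality, $\Gamma$ acts by conjugation on the coset $Z=N't$. Let $h(xt)$ be the least $l\ge0$ with $x\in N_{-l}$. Put $s_1=t$ and $s_2=yt$. These elements send $xt$ to
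\[(txt^{-1})\,t\qquad\text{and}\qquad y\,(txt^{-1})(ty^{-1}t^{-1})\,t\]
respectively. This gives (P2). It also gives (P3), because the two images of $Z_0$ lie in $N_1t$ and $yN_1t$.

For (P1), write $\gamma t\gamma^{-1}=x_\gamma t$, and choose $k\ge0$ such that $N_{-k}$ contains $x_\gamma$ and $\gamma\Lambda\gamma^{-1}$. Expanding the power shows that $(x_\gamma t)^i\in N_{\min(i,0)-k}\,t^i$ for all $i\in\Z$. Hence $\gamma N_{-l}\gamma^{-1}\subset N_{-l-k}$ for $l\ge0$, and $\gamma$ increases $h$ by at most $k$.
\end{proof}

Suppose now that $\Gamma$ has a contracting pair. Take $m=2$ and define an orthogonal operator on $\ell^2(E)$ by
\[U\delta_{(\gamma,i)}=\sum_{j=1}^2H_{ji}\,\delta_{(\gamma s_j,j)},\qquad H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.\]
Then $A=U+U^{-1}$ is a periodic matrix with $\ell^2$-spectrum in $[-2,2]$. In the notation of Section 3.1, put $\cU=J(0\oplus U)J^*$. A \emph{word} is a finite product, in any order, of factors $\cU$ and of bounded operators of finite propagation on $L^2(\mu)$. The next lemma says that powers of $\cU$ spread a function exponentially even when they are interrupted.

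\begin{lemma}\label{words}
There is $C_1$, depending only on $\Gamma$ and the contracting pair, with the following property. Let $\mathbf w$ be a word with $\nu$ factors $\cU$ and further factors $K_1,\dots,K_k$ of propagation at most $r_1,\dots,r_k$. If $f\in L^2(\mu)$ is supported in $F$, then for every $\gamma\in\Gamma$,
\[\|\mathbf wf\|_{L^2(\gamma F)}\le2^{(1-\nu)/2}\,\|f\|_2\prod_{i=1}^kC_1^{r_i+1}\|K_i\|.\]
\end{lemma}

\begin{proof}
Decompose each factor into blocks with respect to $L^2(\mu)=\bigoplus L^2(\gamma F)$. Then $1_{\gamma F}\mathbf wf$ is a sum over sequences with $g_1\cdots g_{\nu+k}=\gamma$, where $g_l\in\{s_1,s_2\}$ at the positions of $\cU$, and $|g_l|\le r_i$ at the position of $K_i$. A product of $d$ consecutive blocks of $\cU$ has norm $2^{-(d-1)/2}$. There are at most $k+1$ such runs, so each term has norm at most $2^{-(\nu-k-1)/2}\|f\|_2\prod\|K_i\|$. It remains to show that there are at most $\prod C^{r_i+1}$ terms.

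The number of choices at the positions of the $K_i$ has such a bound. Fix these choices, and fix $\xi\in Z_0$. By (P1), an element $g$ increases $h$ by at most $C'|g|$, for some integer $C'$. Define integers $h_l$ backwards from $h_{\nu+k}=0$ by
\[h_{l-1}=\begin{cases}\max\{h_l-1,0\}&\text{if $l$ is a position of }\cU,\\ h_l+C'r_i&\text{if $l$ is the position of }K_i.\end{cases}\]
They do not depend on the sequence, and $h(g_{l+1}\cdots g_{\nu+k}\xi)\le h_l$ by (P2). At most $C'\sum r_i$ positions of $\cU$ have $h_l>0$, and each of them allows two choices. At any other position $l$ of $\cU$ we have
\[(g_1\cdots g_{l-1})^{-1}\gamma\xi\in g_lZ_0.\]
By (P3), the letter $g_l$ is then determined by $\gamma$ and the preceding letters.
\end{proof}

\section{Proof of Theorem A and Theorem B}

We begin with Theorem \ref{thB}, which contains the nonamenable case of Theorem \ref{thA}.

\begin{proof}[Proof of Theorem \ref{thB}]
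(i) This follows from Propositions \ref{stable} and \ref{amen}.

(ii) Take $A$ from Proposition \ref{tanner} with $q=p'$, and let $b$, $\kappa$ and $L$ be as in Section 3.1. By \eqref{split}, the operator $L-\lambda$ has the following properties:
\begin{enumerate}
\item[(a)] it is bounded below on $\ell^{p'}$ if $|\lambda-\kappa|\le4$;
\item[(b)] it is invertible on $\ell^2$ if $3\le|\lambda-\kappa|\le2b$;
\item[(c)] it is invertible on $\ell^{p'}$, $\ell^2$ and $\ell^p$, with consistent inverses, if $|\lambda-\kappa|=2b$.
\end{enumerate}
The same properties hold for $R_0-z$ on the spaces $L^r(\mu)$, with constants depending only on $L$ and $p$. Apply Proposition \ref{real} in a given conformal class. By interpolation, $R-R_0$ is as small as we wish on $L^{p'}$, $L^2$ and $L^p$. So for small $\delta$ the properties (a)--(c) pass to $R-z$, the inverses being given by Neumann series, and hence to $\Delta-\lambda$. The operator
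\[\Pi=\frac1{2\pi i}\oint_{|\lambda-\kappa|=2b}(\lambda-\Delta)^{-1}d\lambda=\frac1{2\pi i}\oint_{|\lambda-\kappa|=2b} zR(R-z)^{-1}d\lambda\]
is thus bounded on $L^p$. By (b) it is the spectral projection for $[\kappa-3,\kappa+3]$. It is close to $J(0\oplus1)J^*$, and therefore nonzero.

Let $D=\{|\lambda-\kappa|<4\}$. By (a) and duality, $\Delta-\lambda$ is onto on $L^p$ for $\lambda\in D$. Let $\cV$ be the closed span of the kernels of these operators. Clearly $\cV\subset\Pi L^p$, and we claim that equality holds.

Let $f\in L^{p'}$ annihilate $\cV$. For $\lambda\in D$ there is then a unique $u(\lambda)\in L^{p'}$ with $(\Delta-\lambda)u(\lambda)=f$. The identity
\[(\Delta-\lambda)(u(\lambda)-u(\lambda'))=(\lambda-\lambda')u(\lambda')\]
and the lower bound (a) show that $u$ is holomorphic. So $e^{-\Delta}u$ is holomorphic on $D$ with values in $L^2$. On the circle $|\lambda-\kappa|=7/2$ it equals $(\Delta-\lambda)^{-1}e^{-\Delta}f$, and Cauchy's theorem gives $\Pi e^{-\Delta}f=0$. Thus $f$ annihilates $e^{-\Delta}\Pi L^p$. This space is $\Pi L^p$, because $\Delta$ is bounded there. The claim follows.

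By Lemma \ref{crit}(iii), $T_t$ is chaotic on $\Pi L^p$ for $|c-\kappa|<4$, and $\Delta-c$ is onto and not injective. Proposition \ref{stable} gives the stability. Since $\kappa$ does not depend on the conformal class, the union of the neighbourhoods obtained in this way is the required open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Clearly (iii) implies (ii). If $\Gamma$ has subexponential growth, then every periodic metric has bounded curvature and uniformly subexponential volume growth. By \cite{Stu} the $L^p$-spectrum of $\Delta$ then equals its $L^2$-spectrum, and Lemma \ref{crit}(i) excludes (ii).

It remains to deduce (iii) from (i). For nonamenable $\Gamma$ this is contained in Theorem \ref{thB}. Otherwise, by Lemma \ref{pair}, we may pass to a subgroup of finite index and assume that $\Gamma$ has a contracting pair. We apply Proposition \ref{real} to $A=U+U^{-1}$ in a given conformal class, with $\delta$ to be chosen, and we take $I=[\kappa-2,\kappa+2]$. We shall solve $(R-z)u=f$ in two different ways and subtract the solutions. Constants are independent of $\delta$.

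\emph{Step 1: weights.} Put $W=R-R_0$. By Proposition \ref{real}(b) and a Neumann series for $(1+L)^{-1}$, the operator $W$ is within $Ce^{-r/C}$ of an operator of propagation at most $r$. It is also within $\delta$ of zero. Taking the better of the two approximations for each $r$ and telescoping, we obtain
\begin{equation}\label{W}
W=\sum_{r\ge0}W_r,\qquad\|W_r\|\le C\sqrt\delta\,e^{-r/C},
\end{equation}
where $W_r$ has propagation at most $r$.

For small $\theta>0$ put $s=2/(1-\theta)$ and $\cY=\ell^s(\Gamma;L^2(F))$, regarded as a space of functions on $X$. Give $\cU$ the weight $2^{-\theta/2}$. Give any other factor $K$, of propagation at most $r$, the weight $C_1^{\theta(r+1)}\|K\|$. The weight of a word is the product of the weights of its factors, and the total weight of a series $\sum a_i\mathbf w_i$ is $\sum|a_i|\operatorname{weight}(\mathbf w_i)$. We have $\|\mathbf wf\|_2\le\|f\|_2\prod\|K_i\|$. Combining this with Lemma \ref{words} and the inequality $\|\cdot\|_s\le\|\cdot\|_2^{1-\theta}\|\cdot\|_\infty^\theta$ gives
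\begin{equation}\label{weight}
\|\mathbf wf\|_{\cY}\le2\operatorname{weight}(\mathbf w)\,\|f\|_2\qquad(f\in L^2(F)).
\end{equation}
We may assume that $C_1^{r+1}$ bounds the cardinality of the ball of radius $r$ in $\Gamma$. Then, by interpolation, the norm of such a factor $K$ on $\cY$ is at most its weight.

We now fix $\theta$, independently of $\delta$, so small that $s\le p$ and the following hold. First, the series \eqref{W} has total weight at most $C\sqrt\delta$. Second, the series
\[J((L_+-\lambda)^{-1}\oplus0)J^*=-\sum_{k\ge0}\lambda^{-k-1}J(L_+^k\oplus0)J^*\]
has total weight at most $C$ for $|\lambda|\ge4b$. In particular $W$, and hence $R=R_0+W$, is bounded on $\cY$.

\emph{Step 2: a solution which is holomorphic across the spectrum.} Let $D$ be the interior of the ellipse $\{\kappa+\zeta+\zeta^{-1}\mid|\zeta|=2^{\theta/4}\}$. It contains $I$ and lies in $\{|\lambda|\ge4b\}$. Define polynomials $P_k$ by $\sum_kP_k(w)x^k=(1-wx+x^2)^{-1}$. Since $P_k(\zeta+\zeta^{-1})=\sum_{j=0}^k\zeta^{k-2j}$, we have $|P_k(\lambda-\kappa)|\le(k+1)2^{\theta k/4}$ on $D$. For finitely supported $y$, Lemma \ref{words} gives $\|U^ky\|_s\le C_y2^{-\theta k/2}$. Hence $\sum_kP_k(\lambda-\kappa)U^{k+1}y$ converges in $\ell^s$, and by the definition of $P_k$ the operator $\kappa+A-\lambda$ maps it to $y$. Note that only positive powers of $U$ occur here. Put
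\[G(\lambda)=-z^{-1}-z^{-2}\Big(J((L_+-\lambda)^{-1}\oplus0)J^*+\sum_{k\ge0}P_k(\lambda-\kappa)\,\cU^{k+1}\Big).\]
This is a series of words, of total weight at most a constant $C_2$ on $D$. Since $(1+L)^{-1}-z=-z(1+L)^{-1}(L-\lambda)$, we have
\begin{equation}\label{rightinv}
(R_0-z)G(\lambda)\phi=\phi\qquad\text{for compactly supported }\phi\in L^2(\mu).
\end{equation}
Choose $\delta$ so small that \eqref{W} has total weight at most $1/(2C_2)$. For $f\in L^2(F)$ put
\[u_f(\lambda)=\sum_{k\ge0}G(\lambda)\big(-WG(\lambda)\big)^kf,\]
where all products are expanded into words. The total weight is at most $2C_2$. By \eqref{weight} the series converges absolutely in $\cY$ and defines a bounded holomorphic function on $D$. Every vector $\mathbf wf$ has compact support. We may therefore apply \eqref{rightinv} term by term, and we obtain $(R-z)u_f(\lambda)=f$.

\emph{Step 3: the eigenfunctions.} For $\lambda\in D\setminus\R$ we also have the $L^2$-resolvent. Put
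\[v_f(\lambda)=u_f(\lambda)-(R-z)^{-1}f\in\cY,\]
so that $Rv_f=zv_f$. The distributional identity $(1+\Delta)Rv=v$ extends by continuity from $v\in L^2$ to $v\in\cY$. Hence $\Delta v_f(\lambda)=\lambda v_f(\lambda)$. As $s\le p$, local elliptic estimates show that $v_f$ is holomorphic with values in $L^p(X)$.

Suppose that $v_f$ vanishes identically for every $f\in L^2(F)$. Then $\langle(R-z)^{-1}f,\bar f\rangle$ extends holomorphically across $D\cap\R$. By Stone's formula, the spectral projection of $\Delta$ for $D\cap\R$ annihilates $L^2(F)$. It commutes with $\Gamma$, so it is zero. On the other hand, $R_0$ has a point of spectrum $(1+\lambda_0)^{-1}$ with $\lambda_0\in I$. The operator $R$ is within $\delta$ of $R_0$, and it is self-adjoint for a norm close to that of $L^2(\mu)$. So $R$ has spectrum within $2\delta$ of that point. Since $D$ does not depend on $\delta$, this is a contradiction for small $\delta$.

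Thus some $v_f$ is not identically zero on the upper or on the lower half of $D$. Each half meets the line $\Re\lambda=c$ for every $c\in I$, and Lemma \ref{crit}(ii) completes the proof.
\end{proof}

\begin{remark}
The condition $p>2$ is necessary. For $p\le2$, applying $e^{-\Delta}$ shows that every $L^p$-eigenfunction lies in $L^2$, so its eigenvalue is real. In the other direction, our holomorphic families of eigenfunctions take values in $L^p\cap L^\infty$. By Lemma \ref{crit}(ii), the same metrics therefore give subspace-chaos on the Lorentz spaces $L^{r,q}(X)$ of \cite{Sar}, for $p<r<\infty$ and $1\le q<\infty$.
\end{remark}

\section{A nonamenable covering without chaos}

Margulis \cite{Mar} discovered that a nonabelian free group can act properly discontinuously on $\R^3$ by affine maps. We shall make such a group act on the \emph{frequencies} of a torus bundle. Properness then produces a confining potential at every frequency outside a hyperplane.

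\subsection{The manifold}
Let $\Lambda\subset\mathrm{SL}_2(\Z)$ be a Schottky group of rank two. Its adjoint action on $\mathfrak{sl}_2(\R)\cong\R^3$ preserves the lattice $\mathfrak{sl}_2(\Z)\cong\Z^3$. The cocycles $\tau:\Lambda\to\R^3$ for which the affine action $v\mapsto\mathrm{Ad}(\gamma)v+\tau(\gamma)$ is proper form a nonempty \cite{Dru} open cone \cite{GLM}. A cocycle can be prescribed freely on the two generators. We can therefore choose a proper one which is rational and, after scaling, integral. Define $\sigma:\Lambda\to\mathrm{SL}_4(\Z)$ by
\[\sigma(\gamma)(v,s)=(\mathrm{Ad}(\gamma)v+s\,\tau(\gamma),\,s),\]
and let $\mathcal O=\{(v,s)\in\R^4\mid s\ne0\}$. By properness,
\begin{equation}\label{proper}
|\sigma(\gamma)\xi|\to\infty\quad\text{as }\gamma\to\infty,\text{ locally uniformly in }\xi\in\mathcal O.
\end{equation}

Let $Y$ be the universal covering of $(S^1\times S^2)\#(S^1\times S^2)$, with deck group $\Lambda$ and any invariant metric. Let $\Lambda$ act on $X=Y\times\R^4$ by $\gamma(y,x)=(\gamma y,{}^t\sigma(\gamma)^{-1}x)$. Together with the integer translations, this gives a free, proper and cocompact action of $\Gamma=\Z^4\rtimes\Lambda$ on the simply connected manifold $X$.

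Using a partition of unity and then normalizing, choose a smooth family of positive definite quadratic forms $W_y$ on $\R^4$, of determinant one, with $W_{\gamma y}(\sigma(\gamma)\xi)=W_y(\xi)$. Give $X$ the sum of the metric of $Y$ and the metrics dual to the $W_y$. This metric is $\Gamma$-invariant, its volume is $dy\,dx$, and
\[\Delta\big(f(y)e^{i\xi\cdot x}\big)=(H_\xi f)(y)\,e^{i\xi\cdot x},\qquad H_\xi=\Delta_Y+W_y(\xi).\]
Let $d(y)$ be the distance from $y$ to a base point. The coefficients of $W_y$ grow at most exponentially in $d(y)$. By \eqref{proper}, $W_y(\xi)\to\infty$ as $y\to\infty$, locally uniformly in $\xi\in\mathcal O$.

\subsection{Absence of non-real eigenvalues}

\begin{proof}[Proof of Theorem \ref{thC}]
Fix $\lambda\notin\R$. Let $G_\xi=(H_\xi-\lambda)^{-1}$ on $L^2(Y)$, where $H_\xi$ is defined by its quadratic form. Let $\mathcal S$ be the Fr\'echet space of functions $f$ with $e^{Nd}f\in L^2(Y)$ for all $N$. It embeds continuously in $L^1(Y)$, and multiplication by a coefficient of $W_y$ is continuous on it.

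We first show, by Agmon's method \cite{Agm}, that the $G_\xi$ are equicontinuous on $\mathcal S$ when $\xi$ ranges over a compact subset of $\mathcal O$. Let $v=G_\xi f$ and $\varphi=\min\{Nd,k\}$. Then
\[\Re\int_Ye^{2\varphi}f\bar v=\int_Y|\nabla(e^\varphi v)|^2+\int_Y\big(W_y(\xi)-\Re\lambda-|\nabla\varphi|^2\big)e^{2\varphi}|v|^2.\]
The bracket is at least $1$ outside a compact set which is independent of $k$ and $\xi$. Also $\|v\|_2\le\|f\|_2/|\Im\lambda|$. Letting $k\to\infty$, we get $\|e^{Nd}v\|_2\le C_N\|e^{Nd}f\|_2$, as required.

On $\mathcal S$ we have the resolvent identity $G_\xi-G_\eta=G_\xi(W_y(\eta)-W_y(\xi))G_\eta$. By iteration, $\xi\mapsto G_\xi f$ is a smooth map from $\mathcal O$ to $\mathcal S$ for each $f\in\mathcal S$. For $f\in C_c^\infty(Y)$ and $\chi\in C_c^\infty(\mathcal O)$, put
\[w(y,x)=\int e^{i\xi\cdot x}\chi(\xi)\,(G_\xi f)(y)\,d\xi,\qquad\check\chi(x)=\int e^{i\xi\cdot x}\chi(\xi)\,d\xi.\]
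Integration by parts in $\xi$ shows that $w\in L^1(X)\cap L^2(X)$. Moreover $(\Delta-\lambda)w=f\otimes\check\chi$.

Let $2<p<\infty$. Then $w\in L^{p'}(X)$, so the range of $\Delta-\lambda$ on $L^{p'}(X)$ contains all the functions $f\otimes\check\chi$. These span a dense subspace, because a function in $L^p(\R^4)$ whose Fourier transform is supported in a hyperplane vanishes. Hence $\Delta-\lambda$ is injective on $L^p(X)$. For $p\le2$ this was noted at the end of Section 4. The absence of subspace-chaos now follows from Lemma \ref{crit}(i).
\end{proof}

\end{document}
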